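\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lipschitz extensions that stay close to a given map]{Lipschitz extensions that stay close to a given map: a short proof in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ map a subset $X$ of a Hilbert space into a Hilbert space $Y$. Ciosmak showed that a family of inequalities for barycentres guarantees that every $1$-Lipschitz map on a subset of $X$ has a $1$-Lipschitz extension to $X$ at the same uniform distance from $v$. He proved the converse when $\dim Y\leq 3$ or $X$ is convex.

We give a short proof of this theorem, in which each direction comes from maximising a continuous function on a simplex. The proof of the converse has no cases and needs neither of the two assumptions. It therefore also establishes the conjectured equivalence for all $X$ and $Y$.
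\end{abstract}

\maketitle

\section{Introduction}

Throughout, $Y$ and $Z$ are real Hilbert spaces and $X$ is a subset of $Z$. A map $u\colon A\to Y$, where $A\subset Z$, is \emph{$1$-Lipschitz} if $\norm{u(x)-u(x')}\leq\norm{x-x'}$ for all $x,x'\in A$. It is an \emph{isometry} if equality always holds. By the theorem of Kirszbraun \cite{Kirszbraun} and Valentine \cite{Valentine}, every $1$-Lipschitz map $u\colon A\to Y$ has a $1$-Lipschitz extension to $Z$.

Now fix a reference map $v\colon X\to Y$. When can every $1$-Lipschitz map on a subset of $X$ be extended to a $1$-Lipschitz map on $X$ without increasing its uniform distance from $v$? The following theorem gives the answer.

\begin{theorem}\label{thm:main}
For real Hilbert spaces $Y,Z$, a set $X\subset Z$ and a map $v\colon X\to Y$, the following conditions are equivalent:
\begin{enumerate}[label=\roman*)]
\item\label{i:v} whenever $m\leq\dim Y$ is finite, $x,x_1,\dotsc,x_m\in X$, and $t_1,\dotsc,t_m\geq0$ have sum one,
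\begin{equation*}
\Big\lVert v(x)-\sum_{i=1}^mt_iv(x_i)\Big\rVert\leq\Big\lVert x-\sum_{i=1}^mt_ix_i\Big\rVert;
\end{equation*}
\item\label{i:K} whenever $A\subset X$ and $K\subset Y$ is non-empty, closed and convex, each $1$-Lipschitz map $u\colon A\to Y$ with $u-v\in K$ on $A$ has a $1$-Lipschitz extension $\tilde u\colon X\to Y$ with $\tilde u-v\in K$ on $X$;
\item\label{i:ball} whenever $A\subset X$ and $\delta\geq0$, each $1$-Lipschitz map $u\colon A\to Y$ with $\norm{u-v}\leq\delta$ on $A$ has a $1$-Lipschitz extension $\tilde u\colon X\to Y$ with $\norm{\tilde u-v}\leq\delta$ on $X$.
\end{enumerate}
\end{theorem}

The main theorem of Ciosmak's paper \cite[Theorem 1.2]{Ciosmak2024} states that \ref{i:v} implies \ref{i:K}, that \ref{i:K} implies \ref{i:ball}, and that \ref{i:ball} implies \ref{i:v} provided $\dim Y\in\{1,2,3\}$ or $X$ is convex. The equivalence of \ref{i:v} and \ref{i:ball} without this proviso is a conjecture from his earlier work, recalled in \cite[Section 1]{Ciosmak2024}. Theorem \ref{thm:main} contains his theorem and confirms the conjecture. We know of no previous proof of the remaining cases.

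\subsection{Motivation and related literature}

The question arose in the study of a vector-valued version of the localisation technique of Klartag \cite{Klartag}; see \cite{Ciosmak2021,Ciosmak2024} for this background. The case $X=Z$ was settled in \cite{Ciosmak2021}. There, if $\dim Y\geq2$, the maps $v$ satisfying \ref{i:ball} are exactly the affine $1$-Lipschitz maps. The continuous dependence of extensions on the data was studied by Kopeck\'a \cite{Kopecka}. For proofs of the Kirszbraun theorem see \cite{Schoenberg1953,Minty} and the recent survey \cite{Gutev}.

\subsection{Comparison with the earlier proof}

In \cite{Ciosmak2024}, sufficiency of \ref{i:v} is derived from the Kirszbraun theorem and from Minty's theorem on Kirszbraun functions \cite{Minty}. We replace both by Lemma \ref{lem:balls}, whose proof takes a few lines. The passage from that lemma to \ref{i:K}, by Helly's theorem, weak compactness and the Kuratowski--Zorn lemma, follows \cite{Ciosmak2024}.

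The main simplification concerns necessity. We keep Ciosmak's idea of testing \ref{i:ball} on an isometry $u$ of $\{x_1,\dotsc,x_m\}$ that is translated far in a direction $w$ and has $\langle u-v,w\rangle$ constant. In \cite[Lemmas 4.4, 4.5 and 4.8]{Ciosmak2024} this is carried out through quantitative estimates and separate geometric constructions for $m=1,2,3$. A further argument covers convex $X$. For $m=4$ the required isometry may fail to exist \cite[Example 4.10]{Ciosmak2024}.

The new observation is that the isometry is not needed on all of the points. Choose the weights $t_i$ for which the inequality in \ref{i:v} is worst in the direction $w$, and discard the points of weight zero. Maximality then forces a certain quadratic form to be non-negative, and a square root of this form gives the isometry, for every $m\leq\dim Y$. The estimates reduce to the limit $\sqrt{R^2+C}-R\to0$ as $R\to\infty$.

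Apart from linear algebra and the Kuratowski--Zorn lemma, we use only the following classical facts.
\begin{enumerate}
\item In a Hilbert space, closed convex sets are weakly closed and closed balls are weakly compact. The nearest point projection onto a non-empty closed convex set is well defined and continuous.
\item Helly's theorem \cite{Helly}: finitely many convex sets in $\mathbb{R}^d$ have a common point if every subfamily with at most $d+1$ members has one.
\end{enumerate}

\subsection*{Structure of the paper}

Section \ref{s:balls} contains an identity for barycentres and a criterion for balls to meet inside a convex set. Section \ref{s:existence} shows that \ref{i:v} implies \ref{i:K}. Section \ref{s:necessity} shows that \ref{i:ball} implies \ref{i:v}; it uses the identity but not the criterion. Section \ref{s:remarks} has two remarks on the proof.

\section{Barycentres and intersections of balls}\label{s:balls}

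Let $e_1,\dotsc,e_m$ be the standard basis of $\mathbb{R}^m$, and put
\begin{equation*}
\Delta_m=\Big\{t\in[0,1]^m\mid\sum_{i=1}^mt_i=1\Big\},\qquad H_m=\Big\{s\in\mathbb{R}^m\mid\sum_{i=1}^ms_i=0\Big\}.
\end{equation*}
Given points $x_1,\dotsc,x_m\in Z$, a map $f$ defined at these points, and $s\in\mathbb{R}^m$, we write
\begin{equation*}
\bar x_s=\sum_{i=1}^ms_ix_i,\qquad\bar f_s=\sum_{i=1}^ms_if(x_i).
\end{equation*}

For $t\in\Delta_m$ and vectors $a,a_1,\dotsc,a_m$ in a Hilbert space, expanding the squares gives the classical formula
\begin{equation*}
\sum_{i=1}^mt_i\norm{a-a_i}^2=\Big\lVert a-\sum_{i=1}^mt_ia_i\Big\rVert^2+\frac12\sum_{i,j=1}^mt_it_j\norm{a_i-a_j}^2.
\end{equation*}
Let $u\colon\{x_1,\dotsc,x_m\}\to Y$, $x\in Z$ and $y\in Y$. Applying the formula in $Y$ and in $Z$ and subtracting, we obtain
\begin{equation}\label{eqn:identity}
\sum_{i=1}^mt_i\big(\norm{y-u(x_i)}^2-\norm{x-x_i}^2\big)=\norm{y-\bar u_t}^2-\norm{x-\bar x_t}^2-D(t),
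\end{equation}
where
\begin{equation*}
D(t)=\frac12\sum_{i,j=1}^mt_it_j\big(\norm{x_i-x_j}^2-\norm{u(x_i)-u(x_j)}^2\big).
\end{equation*}
Note that $D\geq0$ if $u$ is $1$-Lipschitz, and $D=0$ if $u$ is an isometry.

The next lemma is a minimax statement in the spirit of \cite{Minty}. We prove it directly, by a standard perturbation of the maximising weights.

\begin{lemma}\label{lem:balls}
Let $x,x_1,\dotsc,x_m\in Z$, let $u\colon\{x_1,\dotsc,x_m\}\to Y$ be $1$-Lipschitz, and let $L\subset Y$ be non-empty, closed and convex. Suppose that
\begin{equation*}
\dist(\bar u_t,L)\leq\norm{x-\bar x_t}\quad\text{for all }t\in\Delta_m.
\end{equation*}
Then some $y\in L$ satisfies $\norm{y-u(x_j)}\leq\norm{x-x_j}$ for $j=1,\dotsc,m$.
\end{lemma}

\begin{proof}
Denote the left-hand side of \eqref{eqn:identity} by $g_t(y)$. Let $y_t$ be the point of $L$ nearest to $\bar u_t$; it depends continuously on $t$. By \eqref{eqn:identity}, the point $y_t$ minimises $g_t$ on $L$. By \eqref{eqn:identity} and the hypothesis, $g_t(y_t)\leq0$.

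Choose $t\in\Delta_m$ for which $g_t(y_t)$ is largest, and call this value $M$. Fix $j$, and put $r=(1-\varepsilon)t+\varepsilon e_j$ with $0<\varepsilon<1$. Then
\begin{equation*}
M\geq g_r(y_r)=(1-\varepsilon)g_t(y_r)+\varepsilon g_{e_j}(y_r)\geq(1-\varepsilon)M+\varepsilon g_{e_j}(y_r).
\end{equation*}
Hence $g_{e_j}(y_r)\leq M\leq0$. Letting $\varepsilon\to0$ gives $g_{e_j}(y_t)\leq0$, which is the assertion for $y=y_t$.
\end{proof}

\section{Existence of extensions}\label{s:existence}

\begin{proof}[Proof that \ref{i:v} implies \ref{i:K} in Theorem \ref{thm:main}]
Consider the $1$-Lipschitz extensions of $u$ to subsets of $X$ whose difference with $v$ takes values in $K$, ordered by extension. By the Kuratowski--Zorn lemma there is a maximal one. It therefore suffices to extend any $u$ as in \ref{i:K} to one further point $x\in X\setminus A$.

The admissible values at $x$ are the common points of the set $L=v(x)+K$ and the balls
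\begin{equation*}
B_a=\{y\in Y\mid\norm{y-u(a)}\leq\norm{x-a}\},\qquad a\in A.
\end{equation*}
If $A$ is empty, any point of $L$ will do. Otherwise, by weak compactness, we need only show that any finitely many of these sets have a common point.

Lemma \ref{lem:balls}, with $Y$ in place of $L$, shows that any finitely many of the balls meet. Next, let $x_1,\dotsc,x_m\in A$ with $m\leq\dim Y$, and let $t\in\Delta_m$. As $K$ is convex, $v(x)+\bar u_t-\bar v_t\in L$. Thus, by \ref{i:v},
\begin{equation*}
\dist(\bar u_t,L)\leq\norm{v(x)-\bar v_t}\leq\norm{x-\bar x_t},
\end{equation*}
and Lemma \ref{lem:balls} shows that $L\cap B_{x_1}\cap\dotsb\cap B_{x_m}$ is non-empty.

If $\dim Y$ is infinite, we are done. If it is finite, we have shown that any at most $\dim Y+1$ of the sets meet, and Helly's theorem finishes the proof.
\end{proof}

Condition \ref{i:ball} is the case of \ref{i:K} in which $K$ is a closed ball centred at the origin.

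\section{Necessity of the inequalities}\label{s:necessity}

In both lemmas of this section, $w\in Y$ is a unit vector, $x_1,\dotsc,x_m$ are points of $X$, and $A=\{x_1,\dotsc,x_m\}$.

\subsection{Testing on an isometry}

\begin{lemma}\label{lem:test}
Suppose that $v$ satisfies \ref{i:ball}, and that $u\colon A\to Y$ is an isometry with $\langle u-v,w\rangle=0$ on $A$. Then
\begin{equation*}
\langle\bar v_t-v(x),w\rangle\leq\norm{x-\bar x_t}\quad\text{for all }x\in X\text{ and }t\in\Delta_m.
\end{equation*}
\end{lemma}

\begin{proof}
Let $C=\max_A\norm{u-v}^2$ and $R>0$. By orthogonality, $\norm{u+Rw-v}\leq\sqrt{R^2+C}$ on $A$. Extend $u+Rw$ by \ref{i:ball}, and write the value of the extension at $x$ as $y+Rw$. Then
\begin{equation*}
\norm{y-u(x_i)}\leq\norm{x-x_i}\text{ for all }i,\qquad\norm{y+Rw-v(x)}\leq\sqrt{R^2+C}.
\end{equation*}
The first inequalities and \eqref{eqn:identity}, in which $D=0$, give $\norm{y-\bar u_t}\leq\norm{x-\bar x_t}$. The last one gives $\langle y-v(x),w\rangle\leq\sqrt{R^2+C}-R$. Since $\langle\bar v_t,w\rangle=\langle\bar u_t,w\rangle$,
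\begin{equation*}
\langle\bar v_t-v(x),w\rangle=\langle\bar u_t-y,w\rangle+\langle y-v(x),w\rangle\leq\norm{x-\bar x_t}+\sqrt{R^2+C}-R.
\end{equation*}
Let $R\to\infty$.
\end{proof}

\subsection{Existence of the isometry and completion of the proof}

The following lemma uses the classical construction of a Euclidean configuration from a non-negative quadratic form, as in Schoenberg \cite{Schoenberg1935}.

\begin{lemma}\label{lem:embed}
Suppose that $m\leq\dim Y$ and that
\begin{equation}\label{eqn:form}
\langle\bar v_s,w\rangle\leq\norm{\bar x_s}\quad\text{for all }s\in H_m.
\end{equation}
Then there is an isometry $u\colon A\to Y$ with $\langle u-v,w\rangle=0$ on $A$.
\end{lemma}

\begin{proof}
By \eqref{eqn:form} for $s$ and for $-s$, the quadratic form $q(s)=\norm{\bar x_s}^2-\langle\bar v_s,w\rangle^2$ is non-negative on $H_m$. Since $\dim H_m=m-1\leq\dim w^\perp$, diagonalising $q$ yields a linear map $S\colon H_m\to w^\perp$ with $\norm{Ss}^2=q(s)$. Put
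\begin{equation*}
p_i=S(e_i-e_1)+\langle v(x_i),w\rangle w.
\end{equation*}
Then $\langle p_i-v(x_i),w\rangle=0$ and
\begin{equation*}
\norm{p_i-p_j}^2=q(e_i-e_j)+\langle v(x_i)-v(x_j),w\rangle^2=\norm{x_i-x_j}^2.
\end{equation*}
So $u(x_i)=p_i$ is well defined and has the required properties.
\end{proof}

\begin{proof}[Proof that \ref{i:ball} implies \ref{i:v} in Theorem \ref{thm:main}]
Fix $x,x_1,\dotsc,x_m\in X$ with $m\leq\dim Y$. It suffices to prove that, for each unit vector $w\in Y$, the continuous function
\begin{equation*}
F(t)=\langle\bar v_t-v(x),w\rangle-\norm{x-\bar x_t}
\end{equation*}
is non-positive on $\Delta_m$. Taking the supremum over $w$ then gives \ref{i:v}.

Let $t$ be a maximiser of $F$. Deleting the points $x_i$ with $t_i=0$ does not change the maximum and does not increase $m$, so we may assume that every $t_i$ is positive. If $s\in H_m$, then $t+\varepsilon s\in\Delta_m$ for small $\varepsilon>0$. By maximality and the triangle inequality,
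\begin{equation*}
0\geq F(t+\varepsilon s)-F(t)\geq\varepsilon\big(\langle\bar v_s,w\rangle-\norm{\bar x_s}\big).
\end{equation*}
Thus \eqref{eqn:form} holds. Lemma \ref{lem:embed} provides an isometry to which Lemma \ref{lem:test} applies, and we conclude that $F(t)\leq0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Further remarks}\label{s:remarks}

\begin{remark}
The obstruction in \cite[Example 4.10]{Ciosmak2024} is a failure of \eqref{eqn:form}. There $x_1,\dotsc,x_4$ are the points $(0,0),(0,1),(1,0),(1,1)$, the map $v$ vanishes at the first three, and $v(x_4)=w/\sqrt2$. For $s=(1,-1,-1,1)$ we have $\bar x_s=0$ and $\langle\bar v_s,w\rangle>0$. Moving the weights in the direction $s$ therefore increases $F$, until one of them vanishes. So a maximiser of $F$ never uses all four points, and the isometry that does not exist is never needed.
\end{remark}

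\begin{remark}
Section \ref{s:necessity} uses \ref{i:ball} only for isometries defined on finite sets of at most $\dim Y$ points, and only to extend them to one further point. This special case of \ref{i:ball} is therefore already equivalent to the three conditions of Theorem \ref{thm:main}.
\end{remark}

\end{document}
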